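\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\hgt}{ht}

\title{Newton diagrams from links, via the semigroups of arms}
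\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{surface singularities, rational homology spheres, resolution graphs,
  Newton diagrams, semigroups}
\subjclass[2020]{Primary: 14J17, 32S25; Secondary: 52B20}

\begin{document}

\begin{abstract}
  Braun and N\'emethi proved that the link of a Newton non-degenerate surface
  singularity in $\CC^3$, if it is a rational homology sphere, determines the
  Newton diagram up to a natural equivalence. We give a short proof. It rests
  on a semigroup, defined by the resolution graph alone, whose generators along
  an arm of the diagram come from the coordinate functions.
\end{abstract}

\maketitle

\section{Introduction}

The oriented link of a normal surface singularity carries the same information
as its minimal good resolution graph \cite{Neumann}, and usually much less than
its analytic structure. Since the work of Artin \cite{Artin} and Laufer
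\cite{Laufer}, one has looked for classes of germs whose discrete analytic
invariants can nevertheless be read from the graph. For hypersurfaces in
$\CC^3$ with rational homology sphere links, Mendris and N\'emethi \cite{MN}
conjectured that the link determines the embedded topological type and the
multiplicity. For such germs this is stronger than Zariski's multiplicity
conjecture \cite{Zariski}, to which a counterexample in $\CC^4$ has recently
been announced \cite{OAI}.

Braun and N\'emethi \cite{BN} settled the Newton non-degenerate case by
recovering the Newton diagram itself. Some ambiguity is unavoidable, since one
may add high powers of the variables to an equation. Consider the diagrams that
define isolated singularities, and let $\sim$ be the equivalence relation on
them generated by inclusion (see also \S\ref{app}).

\begin{theorem}[Braun--N\'emethi]\label{main}
  Let $\Gamma$ and $\Gamma'$ be the Newton diagrams of two isolated
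  singularities in $\CC^3$ with non-degenerate principal parts and rational
  homology sphere links. If the minimal good resolution graphs are isomorphic,
  then $\Gamma\sim\Gamma'$ after a permutation of the coordinates. Thus the
  oriented link determines the class of the diagram up to such a permutation.
\end{theorem}

They also state a sharper form, in which the graph is replaced by its
\emph{orbifold diagram}, recalled in \S\ref{orb}.

\begin{theorem}[Braun--N\'emethi]\label{main2}
  In Theorem~\ref{main} it is enough to assume that the orbifold diagrams of
  the two minimal good graphs are isomorphic.
\end{theorem}

The Milnor number, the geometric genus, the spectrum, the multiplicity and the
embedded topological type are constant on equivalence classes, and this is how
\cite{BN} concludes that the link determines them. Later work found direct
topological formulae for the geometric genus \cite{NS,NS2,Sig}, but we know of
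no second proof of Theorem~\ref{main}.

The original proof classifies the faces and the diagrams, selects a
distinguished diagram in each class, works out the divisibility relations among
the determinants of the legs, and then inverts Oka's algorithm family by
family. The purpose of this article is to prove both theorems without these
steps.

Every edge shared by two faces cuts off an \emph{arm}, a part of the diagram
pointing towards a coordinate axis. To either side of such an edge we attach a
semigroup in a lattice of rank two, using only the graph. For an arm pointing
towards the third axis it is
\[
  \N x+\N y+\Z z,
\]
where $x,y,z$ record the vanishing orders of the three coordinate functions
(Proposition~\ref{semigroup}). So two diagrams with the same graph give two
systems of generators of one semigroup. Comparing them, we find a common
central node, show that the normal vectors agree there, and carry this equality
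along the arms.

Some comments on the proof and its sources:
\begin{itemize}
\item No result of \cite{BN} is used. Apart from standard facts, the inputs are
  the two criteria in \ref{criteria}, Oka's resolution \ref{oka}, and Pinkham's
  formula \eqref{pinkham}.
\item Several ideas do come from \cite{BN}: the projection of the diagram to a
  triangle, arms and their shoulders, the removal of legs of determinant one,
  and the use of Pinkham's formula when there is one node. Identity
  \eqref{euler} extends one found there for empty central triangles.
\item The semigroup is modelled on the semigroup and congruence conditions of
  Neumann and Wahl \cite{NW} and on Okuma's monomial cycles \cite{Okuma}. Its
  computation for arms and its use in \S\ref{compare} appear to be new, as does
  the direct reduction of Theorem~\ref{main2} to Theorem~\ref{main}.
\item We prove uniqueness by comparing two diagrams. The longer argument of
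  \cite{BN} gives in addition an explicit procedure for writing the diagram
  down.
\end{itemize}

\section{Newton diagrams and their graphs}

\subsection{Admissible diagrams}

\begin{para}
  Points of $\R^3$ are written $X=(X_1,X_2,X_3)$. We denote the standard basis
  by $e_1,e_2,e_3$, and put $\one=(1,1,1)$ and $H_i=\{X_i=0\}$. A \emph{Newton
  polyhedron} $\Gamma_+$ is the convex hull of $S+\R^3_{\ge0}$ for a non-empty
  $S\subset\N^3$. Its \emph{diagram} $\Gamma$ is the union of its compact faces
  of all dimensions. For a power series $f$ one takes $S$ to be the support,
  and $f$ is \emph{non-degenerate} if, for each of these compact faces, the sum
  of the terms of $f$ lying on it has no critical point in $(\CC^*)^3$.

  From now on a \emph{facet} is a two-dimensional face of $\Gamma_+$, and the
  word \emph{face} is reserved for compact facets. The \emph{normal} of a facet
  is its primitive normal vector in $\N^3$.
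\end{para}

\begin{para}\label{criteria}
  By Kouchnirenko \cite[1.13]{Kou}, $\Gamma$ is the diagram of a non-degenerate
  isolated singularity if and only if it
  \begin{enumerate}[(i)]
  \item contains none of $0,e_1,e_2,e_3$,
  \item meets every $H_i$, and
  \item contains, for each axis, a lattice point at distance at most $1$ from
    it.
  \end{enumerate}
  We then call $\Gamma$ \emph{isolated}; a generic polynomial supported on
  $\Gamma$ defines such a singularity. The link is a rational homology sphere
  if and only if every lattice point of $\Gamma$ lies in $H_1\cup H_2\cup H_3$
  (\cite{Saito}; see also \cite[\S6]{NS2}). An isolated diagram with this
  property will be called \emph{admissible}.
\end{para}

\subsection{Strips, chords and corners}\label{chords}

\begin{para}\label{strips}
  Let $\Gamma$ be isolated. Each $H_i$ contains a facet. The other non-compact
  facets correspond to the compact edges of the projections of $\Gamma_+$ along
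  the axes. The projection along the third axis is a plane Newton polygon that
  meets both axes and contains $(1,0)$ or $(0,1)$. So it gives no facet if
  $\Gamma$ meets the third axis, and exactly one otherwise. Up to interchanging
  the first two coordinates, this facet is
  \[
    [(j,0,*),(0,1,*)]+\R_{\ge0}e_3,\qquad\text{with normal }(1,j,0),\quad j\ge1.
  \]
  We call it a \emph{strip}, and likewise for the other axes. Projection from
  the origin maps the faces and the strips to the cells of a subdivision of the
  triangle $\T$ with vertices $e_1,e_2,e_3$ (for a strip, take the closure of
  the image).
\end{para}

\begin{para}
  Let $\Gamma$ be admissible, so that all vertices of the subdivision lie on
  $\partial\T$. A lattice segment in $\Gamma$ that lies in no $H_i$ is
  primitive, since its interior points have positive coordinates. An edge of
  $\Gamma$ that lies in no $H_i$ is called a \emph{chord}. After permuting the
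  coordinates, a chord has end points
  \begin{equation}\label{PQ}
    P=(p,0,r),\qquad Q=(0,q,s),\qquad p,q\ge1,\quad r+s\ge1.
  \end{equation}
  It cuts $\T$ into two parts, one of which is a triangle with apex $e_3$. We
  call this part a \emph{$3$-corner}, and $p,q$ its \emph{exponents};
  $1$-corners and $2$-corners are defined in the same way. The other part is
  also a corner exactly when $rs=0$. A chord inside a $3$-corner cuts off a
  smaller $3$-corner.

  As every chord separates $\T$, the cells are arranged in a tree. The strips
  are corners and are leaves of this tree. Hence $\Gamma$ is either a segment
  between two strips or the union of its faces. A chord between two faces is an
  \emph{inner edge}. The primitive segments of the remaining edges are called
  \emph{outer}.
\end{para}

\begin{para}
  Let $\sigma$ be a primitive segment on the boundary of a face $F$. The
  \emph{height} $\hgt_\sigma$ is the affine function on the plane of $F$ that
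  vanishes on $\sigma$, is non-negative on $F$, and maps the lattice points of
  the plane onto $\Z$. A lattice point $C\in F$ has height one if and only if
  $\sigma$ and $C$ span an \emph{empty} triangle, that is, one whose only
  lattice points are its vertices. Such a point $C$ always exists.
\end{para}

\subsection{Oka's graph. Harmonic functions}

\begin{para}\label{oka}
  Let $\Gamma$ be admissible, with at least one face. We build a tree
  $\tG=\tG(\Gamma)$ whose vertices $u$ carry labels
  $a(u)=(a_1(u),a_2(u),a_3(u))\in\N^3$. Each face $F_v$ gives a vertex $v$,
  labelled by its normal. A primitive segment $\sigma$ on the boundary of $F_v$
  lies in a second facet. Take the minimal regular subdivision of the plane
  cone spanned by the two normals, and attach to $v$ a path labelled by its
  successive primitive vectors. If $\sigma$ is an inner edge, the path ends at
  the vertex of the second face and is the \emph{chain} of $\sigma$. If
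  $\sigma$ is outer, the path ends at a new vertex, an \emph{arrowhead}, and is
  the \emph{leg} of $\sigma$. The label of the arrowhead is the \emph{arrow} of
  $\sigma$.

  At every vertex $u$ other than an arrowhead there is a relation
  \begin{equation}\label{harm}
    b_u\,a(u)=\sum_{u'\text{ adjacent to }u}a(u'),\qquad b_u\in\Z,
  \end{equation}
  and $b_u\ge2$ unless $u$ comes from a face. Delete the arrowheads and give
  each remaining vertex genus $0$ and self-intersection $-b_u$. Oka's theorem
  \cite[Theorem~6.1]{Oka} says that the resulting graph $G(\Gamma)$ is a good
  resolution graph of every non-degenerate isolated singularity with
  diagram~$\Gamma$.
\end{para}

\begin{para}
  A function on the vertices is \emph{harmonic} if it satisfies the relations
  \eqref{harm}; no condition is imposed at arrowheads. Thus $\ip{a}{X}$ is
  harmonic for every $X\in\Z^3$. The intersection form is negative definite
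  \cite{Mumford}, so \emph{a harmonic function that vanishes at all arrowheads
  is zero}.

  Let the chain or leg of $\sigma$ run from $v$ to $w$, and let $u$ be the
  neighbour of $v$ on it, the neighbour \emph{across} $\sigma$. Write the
  negative continued fraction $b_1-1/(b_2-\dotsb)$ of its interior vertices as
  $n/\omega$ in lowest terms, with $(n,\omega)=(1,0)$ if there are none. Then
  $0\le\omega<n$, and $n$ is the \emph{determinant} of $\sigma$. A function $l$
  that is harmonic at the interior vertices satisfies
  \begin{equation}\label{cf}
    n\,l(u)=\omega\,l(v)+l(w).
  \end{equation}
  For any vertex $u'$ let $m(u')$ be the minimum of $\ip{a(u')}{\cdot}$ on
  $\Gamma_+$. The vectors $a(v),a(u)$ form a basis of the lattice of integer
  vectors orthogonal to $\sigma$. Therefore $n$ is the index of
  $\Z a(v)+\Z a(w)$ in this lattice, and on the plane of $F_v$
  \begin{equation}\label{height}
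    \ip{a(u)}{\cdot}-m(u)=\hgt_\sigma,\qquad
    \ip{a(w)}{\cdot}-m(w)=n\hgt_\sigma .
  \end{equation}
  In particular, a segment in $H_i$ has determinant $1$ if and only if its face
  contains a lattice point with $X_i=1$.

  If $\sigma$ is the chord \eqref{PQ} and $F_v$ lies outside its $3$-corner,
  then
  \begin{equation}\label{chord}
    a_3(v)\,a(u)-a_3(u)\,a(v)=(q,p,0).
  \end{equation}
  Indeed, the left side is $e_3\times(a(u)\times a(v))=\pm e_3\times(P-Q)$, and
  both sides, as linear forms, increase when one moves from $\sigma$ into
  $F_v$.
\end{para}

The next lemma is a form of the known formula for the canonical cycle
\cite[\S9]{Oka}. We write $\delta_u$ for the valency of $u$ in $\tG$.

\begin{lemma}\label{k}
  The function $k=m-a_1-a_2-a_3$ equals $-1$ at the arrowheads, and at every
  other vertex $v$
  \begin{equation}\label{adj}
    b_v\,k(v)-\sum_{u\text{ adjacent to }v}k(u)=\delta_v-2.
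  \end{equation}
  Hence $k$ depends only on the tree $\tG$ and the numbers $b_v$.
\end{lemma}

\begin{proof}
  The first claim is read from \ref{strips}. Along the chain or leg of $\sigma$
  we have $k=\ip{a}{P-\one}$ for any $P\in\sigma$, which gives \eqref{adj} at
  its interior vertices. If $v$ comes from a face, fix $P\in F_v$. By
  \eqref{harm} and \eqref{height}, the left side of \eqref{adj} is the sum of
  the heights of $P$ over the $\delta_v$ primitive segments of $\partial F_v$.
  This is twice the lattice area of $F_v$, which is $\delta_v-2$ by Pick's
  formula. Finally, two solutions differ by a harmonic function vanishing at
  the arrowheads.
\end{proof}

\section{Reduced diagrams}

\subsection{The shape of an arm}

\begin{definition}
  Removing the interior of the chain of an inner edge $\sigma$ splits $\tG$
  into two \emph{sides}. A side is an \emph{arm of direction $i$}, with
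  \emph{shoulder} $\sigma$, if its faces lie in an $i$-corner cut off by
  $\sigma$.
\end{definition}

By \S\ref{chords}, at least one side of every inner edge is an arm. In an arm
of direction $3$ all lattice points lie in $H_1\cup H_2$, and $a_3$ vanishes at
all arrowheads. Every further inner edge in it is the shoulder of a smaller arm
of direction $3$.

\begin{lemma}\label{shape}
  Consider an arm of direction $3$ with shoulder \eqref{PQ}, and let $F$ be its
  face containing $PQ$. Up to interchanging the first two coordinates, $F$ is a
  triangle $PQR$ with $R\in H_2$ and $R_1<p$, the side $QR$ is primitive, and
  the segments of $PR$ have determinant $q$.

  If no segment in a coordinate plane has determinant $1$, then $p,q\ge2$.
\end{lemma}

\begin{proof}
  Let the plane of $F$ meet the third axis at $Z$. The lattice points of $F$
  lie on $PZ\cup QZ$. Let $P^*$ be the one following $P$ on $PZ$, and $Q^*$ the
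  one following $Q$ on $QZ$, when they exist. Suppose both exist and differ
  from $Z$. Then the triangles $PQP^*$ and $PQQ^*$ are empty, so $P^*$ and
  $Q^*$ have height one over $PQ$. Hence $P^*Q^*$ is parallel to the primitive
  segment $PQ$ and shorter than it, which is impossible.

  By symmetry we may therefore assume that $Q^*$ equals $Z$ or does not exist.
  Then $F=PQR$ with $R\in PZ$, and $QR$ is primitive. The triangle $PQP^*$ is
  empty, so the determinant along $PR$ is $Q_2=q$ by \eqref{height}. If $p=1$,
  then $R=Z$, and $QR\subset H_1$ has determinant $1$.
\end{proof}

\subsection{Removing the legs of determinant one}

\begin{definition}
  An admissible diagram is \emph{reduced} if it has a face and all its outer
  segments have determinant at least $2$.
\end{definition}

For a reduced diagram every leg has an interior vertex. So the \emph{nodes} of
$G(\Gamma)$, its vertices of valency at least $3$, are exactly the vertices of
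the faces. All other vertices have $b_u\ge2$, and therefore $G(\Gamma)$ is the
minimal good graph. One recovers the tree $\tG$ from it by attaching an
arrowhead to each end.

\begin{proposition}\label{reduce}
  Every admissible diagram is equivalent to one that has the same minimal good
  graph and is either reduced or, up to a permutation, a segment
  $[(1,1,0),(0,0,n)]$ with $n\ge2$. The graph of this segment is the string
  $A_{n-1}$, of determinant $n$.
\end{proposition}

\begin{proof}
  Call $\Gamma$ \emph{elementary} if it has at most one face and, up to a
  permutation, contains $(1,1,0)$. An admissible segment is elementary, because
  one of its ends is within distance $1$ of two axes.

  \emph{Step 1: elementary diagrams.} Such a diagram lies in a plane
  $\ip{a}{X}=m$ with $a$ positive and $m=a_1+a_2$. A generic polynomial
  supported on it has Hessian of rank at least $2$, so it is of type $A_{n-1}$
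  for some $n\ge2$. Its Milnor number is $\prod(m/a_i-1)=m/a_3-1$ by \cite{MO}.
  Hence the plane contains $(0,0,n)$. The convex hull of this point and
  $\Gamma$ is an isolated diagram containing both $\Gamma$ and the required
  segment.

  \emph{Step 2: removing a triangle.} Suppose $\Gamma$ is not elementary and a
  segment in a coordinate plane, say in $H_2$, has determinant $1$. Its face
  contains a lattice point $C$ with $C_2=1$, and we may assume $C=(0,1,*)$.
  Among the edges in $H_2$ of the faces containing $C$, choose the end point
  $B=(i,0,*)$ with the least $i$. Let $F_v$ be the face in question and
  $A=(j,0,*)$, $j>i$, the next lattice point of that edge. The triangle $ABC$
  is empty.

  The segment $BC$ is outer, with arrow $(1,i,0)$. This is clear if $i=0$. If
  $i>0$, any lattice point of $\Gamma$ beyond $BC$, on the side of the third
  axis, lies in $H_2$, because $C_2=1$. So a face continuing beyond $BC$ would
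  contradict the choice of $B$.

  Intersect $\Gamma_+$ with the half-space $X_1+jX_2\ge j$. The result is a
  Newton polyhedron with the new strip $AC+\R_{\ge0}e_3$. Its diagram
  $\Gamma^\circ$ is $\Gamma$ with the triangle $ABC$ removed and the side $AC$
  kept. Only the lattice point $B$ is lost. Every coordinate plane containing
  $B$ contains $A$ or $C$, and every axis within distance $1$ of $B$ is within
  distance $1$ of $A$ or $C$. So $\Gamma^\circ$ is admissible and equivalent to
  $\Gamma$. In particular $\Gamma\ne ABC$, as $\Gamma$ is not elementary.

  To compare the graphs, use the lattice automorphism
  \[
    T(\nu)=\nu+\ip{\nu}{A-B}\,e_2 .
  \]
  It fixes $a(v)$ and sends $(1,i,0)$ to $(1,j,0)$. If $u$ is the neighbour of
  $v$ across $BC$, then $Ta(u)=a(u)+e_2$ by \eqref{height}. The leg of $AB$
  consists of an arrowhead labelled $e_2$. Delete it, and apply $T$ to the
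  labels on the leg of $BC$. The relations \eqref{harm} still hold, with the
  same coefficients. If $F_v\ne ABC$, we have obtained $\tG(\Gamma^\circ)$. If
  $F_v=ABC$, the chain of $AC$ followed by the relabelled leg is a regular
  subdivision of the cone that defines the leg of $AC$ in $\Gamma^\circ$. Every
  regular subdivision of a plane cone arises from the minimal one by repeatedly
  inserting the sum of two consecutive vectors. So in this case $G(\Gamma)$
  blows down to $G(\Gamma^\circ)$.

  \emph{Step 3.} By induction on the number of lattice points, we may assume
  that $\Gamma$ is not elementary and that no segment in a coordinate plane has
  determinant $1$. We claim that $\Gamma$ is reduced. Otherwise some face $F$
  has an outer chord of determinant $1$, say $[(j,0,*),(0,1,*)]$. Then $F$
  contains a lattice point $C$ with $C_1+jC_2=j+1$. If $C_2=0$, then $F$ has an
  edge in $H_2$ and a lattice point with $X_2=1$, which is excluded. If
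  $C_2\ge2$, then $j=1$ and $C_1=0$, and the same happens for $H_1$. So
  $C=(1,1,0)$.

  Now $F$ has no edge in $H_1$ or $H_2$, and all lattice points of $\Gamma$
  other than $C$ lie in these two planes. Hence $F$ is the triangle spanned by
  the chord and $C$. Each of its sides through $C$ lies in $H_3$ or cuts off,
  away from $F$, a corner with an exponent $1$. By Lemma~\ref{shape} neither is
  inner. So $\Gamma=F$ is elementary, a contradiction.
\end{proof}

\begin{lemma}\label{planes}
  If the faces of two reduced diagrams span the same set of planes, then the
  diagrams are equivalent.
\end{lemma}

\begin{proof}
  Each of these planes supports the convex hull of $\Gamma_+\cup\Gamma'_+$. So
  the diagram of this hull contains $\Gamma$ and $\Gamma'$. It is isolated,
  since it contains $\Gamma$ and lies in $X_1+X_2+X_3\ge2$.
\end{proof}

\subsection{The orbifold diagram determines the graph}\label{orb}

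The \emph{orbifold diagram} of a minimal good graph records how the nodes,
chains and legs are joined, the determinant of each chain and leg, and for each
node $v$ the number $\varepsilon_v=-b_v+\sum\omega/n$, summed over the chains
and legs at $v$. For a graph without nodes it records the determinant.

\begin{lemma}\label{orblemma}
  The minimal good graph of an admissible diagram is determined by its orbifold
  diagram. Hence Theorem~\ref{main2} follows from Theorem~\ref{main}.
\end{lemma}

\begin{proof}
  By Proposition~\ref{reduce} we may assume that the diagram is reduced. By
  \eqref{cf}, equation \eqref{adj} at a node reads
  $-\varepsilon_vk(v)-\sum k(w)/n=\delta_v-2$, where $w$ runs over the far ends
  of the chains and legs at $v$, and $k(w)=-1$ for a leg. These equations
  determine $k$ at the nodes, because a solution of the homogeneous system
  extends to a harmonic function vanishing at the arrowheads.

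  As $k$ is integral, \eqref{cf} gives $\omega k(v)\equiv1\pmod n$ on every
  leg, and this determines $\omega$. If all but at most one of the numbers
  $\omega$ at $v$ are known, then $\varepsilon_v$ modulo $1$ determines the
  last, and $\varepsilon_v$ then determines $b_v$. The pair $(n,\omega)$
  determines a chain, and hence the number $\omega$ at its other end. Working
  inwards from the ends of the tree, we obtain the whole graph.
\end{proof}

\section{The semigroup of an arm}

From now on all diagrams are reduced. In particular, by Lemma~\ref{shape},
\emph{both exponents of every arm are at least $2$}.

\subsection{Definition and computation}

\begin{para}
  Let $\sigma=PQ$ be an inner edge. Let $L_\sigma\cong\Z^2$ be the group of
  integer functions on its chain that are harmonic at the interior vertices.
  Such a function is given by its values at any two adjacent vertices. Write
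  $\overline X\in L_\sigma$ for the restriction of $\ip{a}{X}$. The map
  $X\mapsto\overline X$ identifies $L_\sigma$ with $\Z^3/\Z(P-Q)$. We denote
  the images of $e_1,e_2,e_3$ by $x,y,z$; these are the restrictions of
  $a_1,a_2,a_3$. The restriction of $k$ is $\overline{P-\one}$. The same
  notation applies to the leg of an outer segment.
\end{para}

\begin{definition}
  Let $\cA$ be a side of $\sigma$. Consider the integer functions on the union
  of $\cA$ and the chain that are harmonic on $\cA$ and on the interior of the
  chain, and non-negative at the arrowheads of $\cA$. Their restrictions form a
  semigroup $S_\cA\subset L_\sigma$.
\end{definition}

Both $L_\sigma$ and $S_\cA$ depend only on the graph, and not on the labels.

\begin{proposition}\label{semigroup}
  If $\cA$ is an arm of direction $3$, then $S_\cA=\N x+\N y+\Z z$.
\end{proposition}

\begin{proof}
  The right side lies in $S_\cA$, because $a_1,a_2\ge0$ and $a_3=0$ at the
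  arrowheads of $\cA$. For the converse we use induction on the number of
  faces. Let $F_w=PQR$ be the triangle of Lemma~\ref{shape}, and let $l$ be a
  function as in the definition.

  On the chain or leg of $QR$ we have $l=\ip{a}{X}$ for some $X\in\Z^3$, unique
  modulo $Q-R=(-R_1,q,*)$. Choose $X$ with $0\le X_2<q$. Then $X_1\ge0$.
  Indeed, if $QR$ is outer, its arrow is $e_1$ or $(q,1,0)$, and $l$ is
  non-negative at the arrowhead. If $QR$ is inner, then by induction some
  representative has $X_1,X_2\ge0$, and subtracting $Q-R$ does not decrease
  $X_1$.

  The function $h=l-\ip{a}{X}$ vanishes at $w$ and at its neighbour across
  $QR$. Let $u$ be the neighbour of $w$ across a segment of $PR$. This segment
  has determinant $q$ and arrow $e_2$. By \eqref{cf}, $q\,h(u)$ is the value of
  $h$ at the arrowhead, which is at least $-X_2>-q$. So $h(u)\ge0$. Since $h$
  is harmonic at $w$, its value at the neighbour $u_0$ across $PQ$ is $-N$ for
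  some $N\ge0$.

  Let $D$ be the primitive vector pointing from $R$ to $P$. Then
  $\ip{a(w)}{D}=0$. The point $P-D$ has height one over $PQ$, so
  $\ip{a(u_0)}{D}=-1$. Hence $l=\overline{X+ND}$ on the chain of $PQ$. As
  $D_1>0$ and $D_2=0$, this lies in $\N x+\N y+\Z z$.
\end{proof}

\subsection{Two consequences}

For an arm of direction $3$ with shoulder \eqref{PQ}, the formula
$\alpha(\overline X)=qX_1+pX_2$ defines a linear form on $L_\sigma$. It is
non-negative on $S_\cA$, and there it vanishes exactly on $\Z z$.

\begin{corollary}\label{gap}
  The restriction of $k$ to the chain does not lie in $S_\cA$.
\end{corollary}

\begin{proof}
  Its representatives in $\Z^3$ are $(jp-1,\,(1-j)q-1,\,*)$ with $j\in\Z$, and
  one of the first two coordinates is always negative.
\end{proof}

When two diagrams $\Gamma,\Gamma'$ have the same graph, we mark the objects
belonging to $\Gamma'$ with a prime.

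\begin{corollary}\label{gens}
  Let $\cA$ be an arm of direction $3$ for both $\Gamma$ and $\Gamma'$. Then
  $z'=z$, and modulo $\Z z$ one of the following holds:
  \begin{enumerate}[(a)]
  \item $x'\equiv x$ and $y'\equiv y$;
  \item $x'\equiv y$ and $y'\equiv x$; in this case $(p',q')=(q,p)$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  The invertible elements of $S_\cA$ form the group $\Z z=\Z z'$, and $z,z'$
  are positive. The quotient $S_\cA/\Z z$ is the image of $\N^2$ in
  $\Z^2/\Z(p,-q)$. Since $p,q\ge2$, it has exactly two indecomposable elements,
  the classes of $x$ and $y$. The relations between them are generated by
  $px\equiv qy$.
\end{proof}

\section{Comparing two diagrams}\label{compare}

We now prove Theorem~\ref{main}. By Proposition~\ref{reduce}, which also
settles the graphs without nodes, we may assume that $\Gamma$ and $\Gamma'$ are
reduced. We identify their trees $\tG$. There are then two labellings $a$ and
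$a'$, and by Lemma~\ref{k} a single function $k$. By Lemma~\ref{planes}, it is
enough to show that the planes of the faces agree after a permutation of the
coordinates.

\subsection{Finding a common centre}

\begin{proposition}\label{opposite}
  Suppose there is a chain neither of whose sides is an arm for both diagrams.
  Then the planes of the faces agree after a permutation.
\end{proposition}

\begin{proof}
  One side $\cA$ is an arm for $\Gamma$ only, and the other side $\cB$ is an
  arm for $\Gamma'$ only. Choose coordinates so that both have direction $3$,
  and write the shoulders as in \eqref{PQ}. Since the opposite sides are not
  arms, $r,s,r',s'\ge1$.

  The functions $a_i'$ are harmonic and non-negative, so $x',y',z'\in S_\cA$.
  Moreover $\alpha(z')>0$. Otherwise $z'=jz$, and gluing $ja_3$ on $\cA$ to
  $a_3'$ on $\cB$ gives a non-zero harmonic function vanishing at all
  arrowheads.

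  By Proposition~\ref{semigroup}, $x',y',z'$ have representatives
  $X,Y,Z\in\N^2\times\Z$ with respect to $\Gamma$. Computing $k$ from the two
  ends of the shoulder in $\Gamma'$, we see that
  \[
    U=p'X+(r'-1)Z\qquad\text{and}\qquad V=q'Y+(s'-1)Z
  \]
  both represent $k+x'+y'$. If $U=V$, then $X_i,Y_i\le U_i/2$ for $i=1,2$. So
  $k$ is represented by $U-X-Y\in\N^2\times\Z$, against Corollary~\ref{gap}.
  Hence $U-V$ is a non-zero multiple of $(p,-q,*)$. One of $U,V$ then has first
  coordinate at least $p$, and so $N=\alpha(k+x'+y')$ is at least $pq$.
  Eliminating $\alpha(x')$ and $\alpha(y')$ from
  $\alpha(k)=N-\alpha(x')-\alpha(y')$ gives
  \[
    pq-p-q=\Bigl(1-\frac1{p'}-\frac1{q'}\Bigr)N
    +\Bigl(\frac{r'-1}{p'}+\frac{s'-1}{q'}\Bigr)\alpha(z').
  \]
  Thus $1/p+1/q\le1/p'+1/q'$, with strict inequality unless $r'=s'=1$. The
  roles of the diagrams can be exchanged, so equality holds and
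  $r=s=r'=s'=1$. The shoulders are primitive, so $\gcd(p,q)=\gcd(p',q')=1$.
  Comparing the reduced fractions $(p+q)/pq=(p'+q')/p'q'$, we may assume
  $(p',q')=(p,q)$.

  It remains to compute the planes in this very special situation. Let
  $v\in\cB$ and $w\in\cA$ be the ends of the chain, and $n$ its determinant.
  The edge $PQ$ lies at level $X_3=1$, so the other vertices of $F_v$ lie in
  $H_3$. Let $R$ be the one adjacent to $P$. The vector
  $(R-P)\times(Q-P)=(q,p,*)$ is primitive. So the triangle $PQR$ is empty,
  $a(v)=(q,p,c)$ for some $c$, and $k(v)=pq-p-q>0$. The edge $PR$ lies in $H_2$
  or cuts off, away from $F_v$, a $1$-corner with an exponent $1$. It is
  therefore outer, with arrow $(0,1,R_2)$, and its determinant is $q$ by
  \eqref{height}. Likewise the second edge at $Q$ is outer, of determinant $p$.
  So $v$ is the only node of $\cB$.

  The same argument in $\Gamma'$ shows that $w$ is the only node of $\cA$, that
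  it has legs of determinants $p$ and $q$, and that $k(w)=pq-p-q$. As $a(w)$ is
  orthogonal to $(p,-q,0)$, the last equality gives $a(w)=(q,p,c_0)$. Since
  $a_3$ vanishes at the arrowheads of $\cA$, \eqref{cf} shows that $p$ and $q$
  divide $c_0$. The third vertex of $F_w$ has $X_3\ge2$, so
  $2c_0\le m(w)=pq+c_0$. Hence $c_0=pq$. Finally $n=\ip{a(w)}{R-P}=c-c_0$. The
  two planes of $\Gamma$ are thus
  \[
    qX_1+pX_2+t(X_3-1)=pq,\qquad t\in\{pq,\ pq+n\},
  \]
  and by symmetry so are those of $\Gamma'$.
\end{proof}

This situation does occur: it is the symmetric graph of \cite[\S7.1]{BN},
identified with itself by exchanging the two nodes.

\begin{para}\label{centre}
  We may now assume that every chain has a side that is an arm for both
  diagrams. Orient each chain away from such a side. A finite oriented tree has
  a sink, so there is a node $v$, the \emph{centre}, such that every chain at
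  $v$ leads to an arm of both diagrams. We call these the arms at $v$.

  Put $F=F_v$. Every chord of $F$ cuts off a corner not containing $F$, which
  holds an arm or is a strip. It follows that $F$ meets every $H_i$. Indeed, if
  $F$ missed $H_3$, its vertices in $H_2$ and in $H_1$ farthest from the third
  axis would span a chord \eqref{PQ} with $r,s\ge1$, whose only corner contains
  $F$. If $F$ misses the third axis, its points in $H_2$ and in $H_1$ nearest
  to this axis span a chord that cuts off a $3$-corner. So \emph{$F$ has
  exactly one chord for each axis that it misses}; we call it the $i$-chord if
  the axis is the $i$th. In particular, the arms at $v$ have distinct
  directions. The same holds for $F'_v$.

  We permute the coordinates of $\Gamma'$ so that each arm at $v$ has the same
  direction in both diagrams.
\end{para}

\subsection{The normal vector at the centre}

\begin{proposition}\label{weights}
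  After a further permutation of the coordinates of $\Gamma'$, fixing the
  directions of the arms, we have $a(v)=a'(v)$. If there is exactly one arm at
  $v$, we can also arrange that $a=a'$ on the chain of its shoulder.
\end{proposition}

\begin{proof}
  Note that $m(v)>a_i(v)$ for each $i$, since $F$ has a vertex other than $e_i$
  with $X_i\ge1$. In the first and third cases below we abbreviate
  $m(v),a_i(v)$ to $m,a_i$.

  \emph{No arms.} Here $\Gamma=F$, and a generic polynomial supported on $F$
  defines a weighted homogeneous isolated singularity. Its minimal good graph
  is a star of rational curves. By Pinkham \cite[Theorem~5.1]{Pinkham}, the
  part of degree $d\ge0$ of its coordinate ring has dimension
  \begin{equation}\label{pinkham}
    \max\Bigl\{0,\ 1+b_vd-\sum_{\text{legs}}\lceil d\omega/n\rceil\Bigr\}.
  \end{equation}
  So the Hilbert series $(1-t^m)/\prod(1-t^{a_i})$ is the same for both
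  diagrams. This means that $\{m,a_1',a_2',a_3'\}=\{m',a_1,a_2,a_3\}$ as
  multisets. Since $m>a_i$, we get $m=m'$, and the weights agree up to order.

  \emph{One arm.} Let its direction be $3$. By Corollary~\ref{gens}, after
  interchanging the first two coordinates of $\Gamma'$ if necessary, $z'=z$,
  $x'\equiv x$ and $y'\equiv y$ modulo $\Z z$. By symmetry, it is enough to
  exclude $x'=x-iz$ with $i\ge1$.

  In that case the harmonic function $h=a_1'-a_1+ia_3$ vanishes on the chain,
  including at $v$. So $\sum h(u)=0$, where $u$ runs over the neighbours of $v$
  on its legs. For a leg with arrow $\nu$ in $\Gamma$ and determinant $n$,
  \eqref{cf} and $a_1'\ge0$ give
  \[
    n\,h(u)\ge\nu_3-\nu_1 .
  \]
  We show that the right side exceeds $-n$ for every leg and is positive for
  some leg. Then $\sum h(u)>0$, a contradiction.

  As $n\ge2$, the first claim is clear unless $\nu=(j,0,1)$ is the arrow of a
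  $2$-chord, with ends $R=(1,*,0)$ and $W=(0,*,j)$. The end $P$ of the shoulder
  has $P_1\ge2$, so the lattice point $C$ following $R$ on the segment $RP$ has
  $C_1\ge2$. Also $W_2>0$, since $F$ misses the third axis. So $WC$ lies in no
  coordinate plane, and the triangle $RWC$ is empty. By \eqref{height},
  $n=\ip{\nu}{C}-j\ge j$, as required.

  For the second claim take the $1$-chord or a segment in $H_3$, if $F$ has
  either. If it has neither, $F\cap H_3$ is a single point $(j,0,0)$ with
  $j\ge2$. Then $F$ has a $2$-chord ending at this point, and its arrow is
  $(1,0,j)$.

  \emph{At least two arms.} Let $1$ and $3$ be among the directions. By
  Corollary~\ref{gens}, $a_1=a_1'$ and $a_3=a_3'$. For a neighbour $u$ of $v$
  put $\rho_u=\omega/n$ if $u$ is on a leg, and $\rho_u=a_i(u)/a_i$ if $u$
  leads to an arm of direction $i$. By the same corollary these numbers are the
  same for both diagrams, and so is $\eta=b_v-\sum\rho_u$. By \eqref{harm},
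  \[
    \eta\,a(v)=\sum_u\nu_u,\qquad\text{where }\nu_u=a(u)-\rho_ua(v).
  \]
  For a leg, $\nu_u$ is the arrow divided by $n$. For the $i$-chord, inner or
  outer, the $i$th coordinate of $\nu_u$ vanishes, so $\nu_u$ is given by
  \eqref{chord} with permuted coordinates, divided by $a_i$.

  We compute the third coordinate of the sum. Write $F\cap H_3=[R,W]$, where
  $R$ is the end nearer to the first axis; possibly $R=W$. The $3$-chord and
  the segments in $H_1$ and $H_2$ contribute nothing. The $1$-chord contributes
  $R_2/a_1$ and the $2$-chord $W_1/a_2$; when one of these chords is absent,
  the corresponding fraction is zero. A segment of $[R,W]$ has determinant
  $d=\gcd(a_1,a_2)$, and $X_2$ increases along it by $a_1/d$. So these segments
  together contribute $(W_2-R_2)/a_1$. The total is
  $\eta a_3=W_2/a_1+W_1/a_2=m/(a_1a_2)$, that is,
  \begin{equation}\label{euler}
    \eta\,a_1a_2a_3=m=k(v)+a_1+a_2+a_3 .
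  \end{equation}
  This is a linear equation for $a_2$, with coefficient
  $\eta a_1a_3-1=m/a_2-1\ne0$. As $a_2'$ satisfies the same equation,
  $a_2=a_2'$.
\end{proof}

\subsection{Moving along the arms}

\begin{lemma}\label{step}
  Let $\cA$ be an arm of direction $3$ for both diagrams, and let $u\notin\cA$
  and $w\in\cA$ be the ends of the chain of its shoulder. If $a(u)=a'(u)$ but
  $a(w)\ne a'(w)$, then
  \begin{enumerate}[(i)]
  \item $F_u$ has a lattice point outside $H_1\cup H_2$, and
  \item each of the first two axes meets $F_u$ or $F'_u$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $a(u)=(a_1,a_2,a_3)$. By Lemma~\ref{k}, $F_u$ and $F'_u$ lie in the
  same plane $\ip{a(u)}{X}=m$. In case (a) of Corollary~\ref{gens}, evaluation
  at $u$ would give $x'=x$ and $y'=y$, and hence $a(w)=a'(w)$. So we are in
  case (b). Then $a_1\equiv a_2\pmod{a_3}$, and the plane contains
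  $P=(p,0,r)$, $Q=(0,q,s)$ and $Q'=(0,p,s')$. By symmetry assume $p\ge q$.

  Since $a(u)$ is primitive, $a_1$ is prime to $a_3$. So every lattice point of
  the plane satisfies $X_1+X_2\equiv p\pmod{a_3}$; in particular $a_3$ divides
  $p-q$. Take a lattice point $R\in F_u$ of height one over $PQ$. By
  \eqref{height} and \eqref{chord},
  \[
    qR_1+pR_2=pq+a_3 .
  \]
  Thus $R_1+R_2\le p+a_3/q<p+a_3$, and the congruence gives $R_1+R_2\le p$.
  Hence $a_3\le(p-q)R_2$, so $R_2>0$ and $p>q$. Then $a_3\le p-q$ is not a
  multiple of $p$, so $R_1>0$. This proves (i).

  It follows that $R_3=0$. The points $P$ and $Q'$ give $a_1,a_2\le m/p$, so
  \[
    m=a_1R_1+a_2R_2\le(R_1+R_2)\,m/p\le m .
  \]
  Therefore $a_1=a_2=m/p$, that is, $P=(p,0,0)$ and $Q'=(0,p,0)$. This
  proves~(ii).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
  By Proposition~\ref{weights}, $a=a'$ at the centre $v$. The same holds at the
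  first node of each arm at $v$. If there is only one arm, this is part of that
  proposition. Otherwise, let the given arm have direction $3$. The axis of a
  second arm meets neither $F_v$ nor $F'_v$, so conclusion (ii) of
  Lemma~\ref{step} fails. At every node $u$ inside the arm, conclusion (i)
  fails. So the equality $a=a'$ passes from each node of the arm to the next.

  Thus $a=a'$ at all nodes, and then $m=m'$ by Lemma~\ref{k}. The faces of the
  two diagrams span the same planes, and $\Gamma\sim\Gamma'$ by
  Lemma~\ref{planes}. The last assertion of the theorem follows because the
  oriented link determines the minimal good graph \cite{Neumann}.
\end{proof}

By Lemma~\ref{orblemma}, Theorem~\ref{main2} is proved as well.

\section{Appendix}

\subsection{Inclusions and elementary moves}\label{app}

In \cite{BN} the relation $\sim$ is described both by inclusions, as here, and
by two elementary moves. Each move enlarges an isolated diagram across the
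compact edge of a strip. The first attaches a triangle as a new face, and the
second extends the adjacent face within its plane. For completeness we check
that the two descriptions agree.

Every move is an inclusion. Conversely, let $\Gamma\subset\Gamma''$ be isolated
diagrams. By \ref{strips}, the part of $\Gamma''$ outside $\Gamma$ projects
into the cells of the strips of $\Gamma$. Consider a strip with compact edge
$[(j,0,*),C]$, where $C=(0,1,*)$. The new points over its cell satisfy
$X_1+jX_2<j$, so the new lattice points there lie in $H_2$. This part of
$\Gamma''$ is therefore a fan of triangles with apex $C$ and bases in $H_2$.
Adding them one at a time is a sequence of moves. Each intermediate diagram
contains $\Gamma$ and lies in $\Gamma''$, so it is isolated.

\end{document}
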